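\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open problem}

\newcommand{\Def}[1]{\textbf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Bases}[1]{\mathcal{B}(#1)}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ScP}{\Sc_\preceq}
\newcommand{\Scl}{\Sc_{\mathsf{lex}}}
\newcommand{\stat}{\operatorname{st}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\east}[1]{\mathbf{E}(#1)}
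\newcommand{\paths}[1]{\mathcal{L}[#1]}
\newcommand{\capp}[1]{\langle #1\rangle}

\title[Standard complexes of positroids]{Standard complexes of positroids\\ and noncrossing matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Engstr\"om, Sanyal, and Stump determined the lexicographic standard complexes of lattice path matroids. We determine the standard complexes of all positroids, for every term order that follows the order of the groundset, by means of a greedy noncrossing matching. For lattice paths this gives a bracketing rule for the bijection induced by matroid duality. Neither hypothesis can be dropped: recognizing the faces of a lexicographic standard complex is PSPACE-complete for graphic matroids, and also for lattice path matroids once the variables may be permuted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

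The bases of a matroid can be studied through the polynomial functions on them. Let $M$ be a matroid on a finite groundset $E\subset\mathbb N$ with collection of bases $\Bases{M}$, and let $V_M\subseteq\{0,1\}^E$ consist of the characteristic vectors of the bases. For a term order $\preceq$, the standard monomials of the vanishing ideal $I(V_M)$ are of the form $\x^\tau=\prod_{i\in\tau}x_i$. The sets $\tau$ that occur are the faces of the \Def{standard complex} $\ScP(M)$, introduced by Engstr\"om, Sanyal, and Stump~\cite{ESS}. There are as many faces as bases. We call a term order \Def{natural} if $x_a\succ x_b$ whenever $a<b$, and we write $\Scl(M)$ for the complex of the natural lexicographic order.

By~\cite[Cor.~1.2]{ESS}, there is a unique family of bijections $\Lambda_M:\Bases{M}\to\Scl(M)$ such that, with $m=\max E$,
\begin{equation}\label{eq:Lambda}
\Lambda_M(B)\subseteq B
\qquad\text{and}\qquad
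\Lambda_M(B)\setminus m=
\begin{cases}
\Lambda_{M\backslash m}(B)&\text{if }m\notin B,\\
\Lambda_{M/m}(B\setminus m)&\text{if }m\in B.
\end{cases}
\end{equation}
The main theorem of that paper~\cite[Thm.~4.8]{ESS} makes $\Lambda_M$ explicit for lattice path matroids. One would like to have such a description for all matroids and all term orders. We give one for all positroids and all natural term orders, and we show that the problem becomes intractable if either restriction is removed.

A \Def{positroid} is a matroid represented by a real matrix of full row rank whose maximal minors, with the columns in the order of $E$, are nonnegative~\cite{Pos}. Every lattice path matroid is a positroid. A \Def{matching} is a set $\mu$ of pairwise disjoint \Def{arcs} $(a,t)$ with $a<t$ in $E$. We call $a$ the \Def{opener} and $t$ the \Def{closer} of the arc. The matching is \Def{noncrossing} if it has no arcs $(a,t),(a',t')$ with $a<a'<t<t'$. It is \Def{admissible} for a basis $B$ if $B$ contains all closers and no opener, and if replacing any set of closers by their openers turns $B$ into a basis.

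The \Def{greedy matching} $\mu_M(B)$ is built from the empty matching by going through the elements $t\in B$ in increasing order. If an arc $(a,t)$ can be added so that the result is an admissible matching for $B$, we add the one with the largest $a$. Let $\stat_M(B)\subseteq B$ be the set of closers of $\mu_M(B)$.

\begin{theorem}\label{thm:main}
Let $M$ be a positroid and let $\preceq$ be a natural term order, over any field. Then all greedy matchings are noncrossing, $\stat_M=\Lambda_M$, and
\[
\ScP(M)\ =\ \{\,\stat_M(B)\ :\ B\in\Bases{M}\,\}.
\]
Moreover, a set is a face of $\ScP(M)$ if and only if it is the set of closers of a noncrossing matching that is admissible for some basis.
\end{theorem}

Positroids are the largest minor-closed class for which the last statement holds (Proposition~\ref{prop:converse}). The dependence on the term order already appears for the complete graph $K_4$ (Example~\ref{ex:K4}).

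The deletion-contraction recurrence of~\cite[Thm.~1.1]{ESS} involves two minors at each step. Behind Theorem~\ref{thm:main} is a recurrence that does not branch. The \Def{predecessor} of $t\in E$ is the largest element $a<t$ in the connected component of $t$, if there is one. In that case we define the \Def{cap} $M\capp{t}$ on $E\setminus\{a,t\}$ by
\[
\Bases{M\capp{t}}\ :=\ \{\,Z\subseteq E\setminus\{a,t\}\ :\ Z\cup a\in\Bases{M}\text{ and }Z\cup t\in\Bases{M}\,\}.
\]

\begin{theorem}\label{thm:rec}
Let $M$ be a positroid and $\preceq$ a natural term order. Every cap of $M$ is a positroid. A nonempty set $\tau$ with smallest element $t$ is a face of $\ScP(M)$ if and only if $t$ has a predecessor and $\tau\setminus t\in\ScP(M\capp{t})$.
\end{theorem}

In particular, faces can be recognized in polynomial time (Remark~\ref{rem:poly}). This is in contrast to our third result.

\begin{theorem}\label{thm:hard}
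The following problems are PSPACE-complete.
\begin{enumerate}[\rm(i)]
\item Given a graph with totally ordered edges and a set $\tau$ of edges, decide whether $\tau\in\Scl(M)$ for its graphic matroid $M$.
\item Given a lattice path matroid $M$ by its two boundary paths, a set $\tau$, and a lexicographic term order $\preceq$ with an arbitrary order of the variables, decide whether $\tau\in\ScP(M)$.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, in neither case are the faces the values of a statistic on bases that can be computed in polynomial time.

For uniform matroids, the lexicographic complex was found by Anstee, R\'onyai, and Sali~\cite{ARS}, and Heged\H{u}s and R\'onyai~\cite{HR} showed that it is the same for all natural term orders. The greedy matching is then the classical bracketing of Greene and Kleitman~\cite{GK}. Noncrossing matchings attached to positroids also occur in Lam's work on Temperley--Lieb immanants~\cite{Lam}. Recently, Konoike, Miyashita, and Tani~\cite{KMT} studied the orbit harmonics of lattice points in alcoved polytopes using coordinate compression. Positroid polytopes are alcoved after a triangular change of coordinates, so their work may overlap with the independence of the term order in Theorem~\ref{thm:main} and with Corollary~\ref{cor:hilbert}. Our concern is the combinatorial description and its limits.

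Section~\ref{sec:cubes} gives two criteria for faces, and Theorems~\ref{thm:main} and~\ref{thm:rec} are proved in Section~\ref{sec:positroids}. In Section~\ref{sec:paths} we return to lattice paths and describe the bijection asked for in~\cite[Open problem~1]{ESS}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}.

\section{Cubes of bases and standard complexes}\label{sec:cubes}

We work over an arbitrary field. The standard monomials form a basis of the space of functions on $V_M$, so
\begin{equation}\label{eq:count}
|\ScP(M)|\ =\ |\Bases{M}|.
\end{equation}
An admissible matching spans a cube in $V_M$, and the alternating sum over this cube detects a standard monomial.

\begin{lemma}\label{lem:cube}
Let $M$ be any matroid and $\preceq$ a natural term order. If $\mu$ is admissible for a basis $B$, then the set $\tau$ of its closers is a face of $\ScP(M)$.
\end{lemma}

\begin{proof}
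For $\nu\subseteq\mu$ let $v_\nu\in V_M$ be the point obtained from $B$ by replacing the closers of $\nu$ by their openers. The linear functional $\Delta(f)=\sum_{\nu\subseteq\mu}(-1)^{|\nu|}f(v_\nu)$ vanishes on $I(V_M)$, and $\Delta(\x^\tau)=1$. It also vanishes on every monomial that involves neither variable of some arc. Any other monomial is divisible by a product of one variable from each arc, and so it is $\succeq\x^\tau$ because the order is natural. Hence $\Delta(f)\ne0$ for every $f$ with leading monomial $\x^\tau$, and no such $f$ lies in $I(V_M)$.
\end{proof}

For the lexicographic order there is an exact criterion. It is the lex game of Felszeghy, R\'ath, and R\'onyai~\cite{FRR}, and it also results from iterating~\cite[Lem.~3.1]{ESS}.

\begin{lemma}\label{lem:game}
Let $M$ be a matroid on $[n]=\{1,\dots,n\}$ and $\tau\subseteq[n]$. Put $Q_i=\forall$ for $i\in\tau$ and $Q_i=\exists$ otherwise. Then $\tau\in\Scl(M)$ if and only if
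\[
Q_n\,v_n\in\{0,1\}\ \cdots\ Q_1\,v_1\in\{0,1\}:\quad(v_1,\dots,v_n)\in V_M.
\]
\end{lemma}

\begin{example}\label{ex:K4}
Label the edges of $K_4$ so that the triangles are $135$, $146$, $236$, $245$, and let $M$ be the graphic matroid. The four pairs of bases
\[
\{124,134\},\quad\{125,235\},\quad\{126,136\},\quad\{156,356\}
\]
and Lemma~\ref{lem:game} show that $356\in\Scl(M)$. On the other hand,
\[
2(x_3-x_4)x_5x_6-(x_1-x_2)(x_5-x_6)-(x_3-x_4)(x_5+x_6)
\]
vanishes on all $16$ bases. So over $\mathbb R$, the set $356$ is not a face for the natural graded lexicographic order.
\end{example}

\section{Positroids, caps, and bijections}\label{sec:positroids}

A \Def{cyclic interval} is an interval of $E$ or the complement of one. Two disjoint sets \Def{cross} if there are $p<q<r<s$ with $p,r$ in one of them and $q,s$ in the other. We use the following facts; see~\cite{Oh} and~\cite[Sect.~3, Prop.~5.7, Thm.~7.6]{ARW16}.
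\begin{enumerate}[(P1)]
\item A matroid of rank $d$ is a positroid if and only if its bases are precisely the $d$-sets $B$ that satisfy a system of inequalities $|B\cap J|\le f(J)$ indexed by cyclic intervals $J$. One can then take for $f$ the rank function $\rk$.
\item Duals and minors of positroids are positroids. So is the direct sum of a positroid on an interval of $E$ and a positroid on its complement.
\item No two connected components of a positroid cross.
\end{enumerate}

Let $B$ be a basis of a positroid $M$. A set $J$ is \Def{tight} for $B$ if $|B\cap J|=\rk(J)$. By submodularity, unions of tight sets are tight. For $t\in B$ and $a\notin B$ we write $t\to a$ if $(B\setminus t)\cup a$ is a basis. By (P1), this holds if and only if every tight cyclic interval that contains $a$ also contains $t$.

\begin{lemma}\label{lem:uncross}
If $t\to a$ and $s\to b$ and the pairs $\{a,t\}$ and $\{b,s\}$ cross, then $t\to b$ and $s\to a$.
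\end{lemma}

\begin{proof}
Let $J$ be a tight cyclic interval containing $b$. Then $s\in J$. As the pairs cross, $J$ contains $a$ or $t$, and so it contains $t$ in either case. Hence $t\to b$. The other claim is symmetric.
\end{proof}

The next lemma is the reason why the greedy matching can be recovered from its closers.

\begin{lemma}\label{lem:first}
If $(a,t)$ is the first arc added to $\mu_M(B)$, then $a$ is the predecessor of $t$, and $D=\{i\in E:a<i<t\}$ is a union of connected components of $M$.
\end{lemma}

\begin{proof}
By definition, $t$ is the smallest element of $B$ that can be exchanged for a smaller one, and $a$ is the largest element below $t$ with $t\to a$. We claim that there is no exchange $s\to b$ with exactly one of $s,b$ in $D$.

Suppose that $s\in D$ and $b\notin D$. The minimality of $t$ gives $b>s$ and thus $a<s<t<b$. Then $s\to a$ by Lemma~\ref{lem:uncross}, against the minimality of $t$. Suppose that $b\in D$ and $s\notin D$. Then either $s=t$ or the pairs $\{a,t\}$ and $\{b,s\}$ cross. In both cases $t\to b$, against the maximality of $a$.

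So every fundamental circuit of $B$ lies in $D$ or in its complement. Hence $\rk(D)+\rk(E\setminus D)=|B|$, and $D$ is a union of components. Since $a$ and $t$ lie in a common circuit, $a$ is the predecessor of $t$.
\end{proof}

To see that caps are matroids we use a variant of a criterion of Frank and Tardos~\cite{FT}.

\begin{lemma}\label{lem:criterion}
Let $\mathcal F$ be a family of subsets of $E$ and $f:\mathcal F\to\mathbb Z$. Let $\mathcal B$ be the collection of $d$-sets $B$ with $|B\cap X|\le f(X)$ for all $X\in\mathcal F$, and let $\mathcal F_B$ consist of those $X$ for which equality holds. Assume that $\mathcal B\neq\emptyset$ and that for all $B\in\mathcal B$ and $X,X'\in\mathcal F_B$ with $X\cap X'\ne\emptyset$ and $X\cup X'\ne E$ we have $X\cup X'\in\mathcal F_B$. Then $\mathcal B$ is the collection of bases of a matroid.
\end{lemma}

\begin{proof}
Let $B,B'\in\mathcal B$ and $t\in B\setminus B'$. If no $b\in B'\setminus B$ can replace $t$ in $B$, then each such $b$ lies in a member of $\mathcal F_B$ that avoids $t$. The maximal members of $\mathcal F_B$ avoiding $t$ are pairwise disjoint, so their union $X$ satisfies $|B'\cap X|\le|B\cap X|$. But $B'\setminus X$ is contained in $B\setminus X$ and misses $t$. This gives $|B'|<|B|$, a contradiction.
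\end{proof}

\begin{proposition}\label{prop:cap}
Every cap $M\capp{t}$ of a positroid is a positroid.
\end{proposition}

\begin{proof}
Let $a$ be the predecessor of $t$. Since $a$ and $t$ lie in a common circuit, $\Bases{M\capp{t}}$ is nonempty. By (P3), the set $D$ of elements strictly between $a$ and $t$ is a union of components. Thus $M\capp{t}=M|D\oplus(M\backslash D)\capp{t}$, and by (P2) we may assume that $D=\emptyset$.

Put $E'=E\setminus\{a,t\}$. For a cyclic interval $J$ of $E$ let $\varepsilon(J)=1$ if $J$ meets $\{a,t\}$ and $\varepsilon(J)=0$ otherwise. For a cyclic interval $X$ of $E'$ let $f(X)$ be the minimum of $\rk(J)-\varepsilon(J)$ over all cyclic intervals $J$ with $J\cap E'=X$. By (P1), a set $Z\subseteq E'$ of size $\rk(E)-1$ is in $\Bases{M\capp{t}}$ if and only if $|Z\cap X|\le f(X)$ for all $X$. For such a $Z$, equality holds if and only if $X=J\cap E'$ for a cyclic interval $J$ that is tight for $Z\cup a$ or for $Z\cup t$.

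Let $X=J\cap E'$ and $X'=J'\cap E'$ be two intersecting sets of this kind. If $J$ and $J'$ are tight for the same basis, then so is the cyclic interval $J\cup J'$, and equality holds for $X\cup X'$. Otherwise we may assume that $J$ is tight only for $Z\cup a$ and $J'$ only for $Z\cup t$. Then $J$ contains $a$ but not $t$, and $J'$ contains $t$ but not $a$. Cutting the cyclic order between the neighbors $a$ and $t$ makes $J'$ an initial and $J$ a final segment. As they intersect, $X\cup X'=E'$. So $M\capp{t}$ is a matroid by Lemma~\ref{lem:criterion} and a positroid by (P1).
\end{proof}

Recall that a matroid $N$ has a unique componentwise smallest basis $\min N$, and that this is the only basis in which no element can be exchanged for a smaller one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\stat_M(B)=\emptyset$, then $B=\min M$. Otherwise let $t=\min\stat_M(B)$. By Lemma~\ref{lem:first}, the first arc is $(a,t)$ with $a$ the predecessor of $t$. A matching $\nu$ on $E\setminus\{a,t\}$ is admissible for $B\setminus t$ in $M\capp{t}$ if and only if $\nu\cup\{(a,t)\}$ is admissible for $B$ in $M$. In particular, the greedy procedure in $M\capp{t}$ adds no arc with closer below $t$, and beyond $t$ the two procedures make the same choices. Hence
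\begin{equation}\label{eq:step}
\mu_M(B)\ =\ \{(a,t)\}\ \cup\ \mu_{M\capp{t}}(B\setminus t).
\end{equation}
No later arc opens between $a$ and $t$, because the elements there form a union of components. By Proposition~\ref{prop:cap} and induction on $|E|$, the matching $\mu_M(B)$ is noncrossing.

The positroid $M\capp{t}$ depends only on $M$ and $t$. So the same induction shows that $\stat_M$ is injective. Its values are faces of $\ScP(M)$ by Lemma~\ref{lem:cube}, and by~\eqref{eq:count} they are all the faces. Together with Lemma~\ref{lem:cube}, this also proves the last statement of the theorem.

It remains to compare $\stat_M$ with $\Lambda_M$. Let $m=\max E$. A matching that avoids $m$ is admissible for $B$ if and only if it is admissible for $B\setminus m$ in $M\backslash m$ or $M/m$, according to whether $m\notin B$ or $m\in B$. So $\stat$ satisfies~\eqref{eq:Lambda}. By (P2) and induction, $\stat_M(B)\setminus m=\Lambda_M(B)\setminus m$ for all $B$. Among the bases for which this set is a given $\rho$, at most one avoids $m$ and at most one contains $m$. Both maps send these bases bijectively to the faces in $\{\rho,\rho\cup m\}$, and both send the basis avoiding $m$, if there is one, to $\rho$. So the maps agree.
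\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The first claim is Proposition~\ref{prop:cap}. The condition on $\tau$ is necessary by Theorem~\ref{thm:main} and~\eqref{eq:step}. Conversely, let $a$ be the predecessor of $t$ and let $\tau\setminus t=\stat_{M\capp{t}}(Z)$. Then $\mu_{M\capp{t}}(Z)\cup\{(a,t)\}$ is admissible for $Z\cup t$, and Lemma~\ref{lem:cube} applies.
\end{proof}

\begin{example}
The whirl of rank $3$ is the positroid on $[6]$ whose bases are all triples except $123$, $345$, and $156$. It is not a lattice path matroid. For $B=356$ the greedy matching is $\{(2,3),(4,5),(1,6)\}$. For $B=456$ we get $(3,4)$ and $(2,5)$, but $(1,6)$ is refused, since replacing all three closers would give $123$. So $\stat_M(456)=45$. The $17$ faces of the standard complex are $246$, $356$, and all subsets of $\{2,\dots,6\}$ with at most two elements except $23$.
\end{example}

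For a face $\tau=\{t_1<\dots<t_\ell\}$ write $M\capp{\tau}=M\capp{t_1}\cdots\capp{t_\ell}$. If $\tau=\stat_M(B)$, then by~\eqref{eq:step} the groundset of $M\capp{\tau}$ consists of the elements left unmatched by $\mu_M(B)$. Its bases are the sets $Z$ such that $\tau\cup Z$ is a basis of $M$ for which $\mu_M(B)$ is admissible.

\begin{corollary}\label{cor:inverse}
For a positroid $M$ and $\tau\in\Scl(M)$ we have
\[
\Lambda_M^{-1}(\tau)=\tau\cup\min M\capp{\tau}
\qquad\text{and}\qquad
\Lambda_{M^*}^{-1}(\tau)=\tau\cup\min\big(M\capp{\tau}^*\big).
\]
\end{corollary}

\begin{proof}
The first formula follows by iterating~\eqref{eq:step}. The matroids $M$ and $M^*$ have the same components, so $M^*\capp{t}=M\capp{t}^*$. This gives the second formula.
\end{proof}

\begin{corollary}\label{cor:hilbert}
Let $M$ be a positroid. Over every field, the dimension of the space of polynomial functions of degree at most $k$ on $V_M$ is the number of bases whose greedy matching has at most $k$ arcs. In particular, the $f$-vector of $\Scl(M)$ is the same for all orders of the groundset that make $M$ a positroid.
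\end{corollary}

\begin{proof}
For a graded term order, the standard monomials of degree at most $k$ are a basis of this space. Apply Theorem~\ref{thm:main} to the natural graded lexicographic order.
\end{proof}

\begin{remark}\label{rem:poly}
Let $M$ be given by the ranks of its cyclic intervals. A matching $\mu$ with closers in $B$ and openers outside $B$ is admissible if and only if
\[
|B\cap J|+|\{(a,t)\in\mu\ :\ a\in J,\ t\notin J\}|\ \le\ \rk(J)
\]
for all cyclic intervals $J$. So $\Lambda_M$ can be evaluated in polynomial time. The same inequalities describe each iterated cap by bounds on differences of partial sums. A shortest path computation finds a basis, and its fundamental circuits give the components. Thus Theorem~\ref{thm:rec} recognizes faces in polynomial time.
\end{remark}

We close this section with a converse to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
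If $M$ is not a positroid, then it has a minor $N$ and a face of $\Scl(N)$ that is not the set of closers of any admissible noncrossing matching.
\end{proposition}

\begin{proof}
By theorems of da Silva and of Ardila, Rinc\'on, and Williams~\cite[Thms.~5.1, 5.2]{ARW17}, a matroid is a positroid if and only if no circuit crosses a cocircuit disjoint from it. So there are a circuit $C$ and a disjoint cocircuit $C^*$ that contain crossing pairs $\{p,r\}\subseteq C$ and $\{q,s\}\subseteq C^*$. Extend $C\setminus r$ to a basis $X$ of the hyperplane $E\setminus C^*$, contract $X\setminus p$, and restrict to $\{p,q,r,s\}$. In this minor $N$ of rank two, $\{p,r\}$ is not a basis, but every pair that meets both $\{p,r\}$ and $\{q,s\}$ is.

Rename the elements $1<2<3<4$. The matching $\{(1,3),(2,4)\}$ is admissible for $34$, so $34$ is a face by Lemma~\ref{lem:cube}. The only noncrossing matching with these closers is $\{(2,3),(1,4)\}$. It is not admissible, since one of $13$ and $24$ is not a basis.
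\end{proof}

\section{Bracketings and duality for lattice path matroids}\label{sec:paths}

We use the notation of~\cite[Sect.~4]{ESS}. A lattice path $C$ is a word of length $n$ in east steps $\e$ and north steps $\n$, and $\east{C}\subseteq[n]$ is the set of positions of its east steps. Put $h_i(C)=|\east{C}\cap[i]|$. For an upper boundary $U$ and a lower boundary $L$ with common endpoints, $\paths{U,L}$ is the set of paths $C$ with
\[
h_i(U)\ \le\ h_i(C)\ \le\ h_i(L)\qquad\text{for }i=1,\dots,n.
\]
The sets $\east{C}$ are the bases of the \Def{lattice path matroid} $M[U,L]$, which is a positroid by (P1).

Say that an arc $(a,t)$ \Def{covers} $i$ if $a\le i<t$. The \Def{$L$-bracketing} of $C$ is obtained by reading $C$ from left to right. Each east step is joined to the latest unmatched north step before it, provided that there is one and that afterwards every $i$ is covered by at most $h_i(L)-h_i(C)$ arcs.

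\begin{corollary}\label{cor:bracket}
For $C\in\paths{U,L}$, the greedy matching of $\east{C}$ is the $L$-bracketing of $C$. Hence $\Lambda_{M[U,L]}(\east{C})$ is the set $\stat_L(C)$ of matched east steps.
\end{corollary}

\begin{proof}
Replacing $t$ by $a$ increases $h_i$ by one at the positions covered by $(a,t)$ and changes nothing else. So admissibility is the stated bound on the number of covering arcs. If some opener is allowed for $t$, then so is the latest unmatched north step, since its arc covers only some of the same positions.
\end{proof}

By~\cite[Thm.~4.8]{ESS}, this is the statistic that is defined there through demarcation and marking paths. The proof shows why it does not depend on $U$.

Let $C^*$ arise from $C$ by interchanging $\e$ and $\n$. The dual of $M[U,L]$ is $M[L^*,U^*]$, with lower boundary $U^*$. Open problem~1 of~\cite{ESS} asks for a direct description of the bijection $\paths{U,L}\to\paths{L^*,U^*}$ that preserves the statistic. Define $\varphi(C)$ in three steps.
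\begin{enumerate}[(1)]
\item Form the $L$-bracketing of $C$.
\item Keep the matched steps and rearrange the others to get the highest path $\overline C$ that is weakly below $U$.
\item Interchange $\e$ and $\n$ at the unmatched positions.
\end{enumerate}
The highest path in~(2) exists, because the paths in question are closed under taking the pointwise minimum of the $h_i$.

\begin{theorem}\label{thm:dual}
The map $\varphi:\paths{U,L}\to\paths{L^*,U^*}$ is a bijection with $\stat_{U^*}(\varphi(C))=\stat_L(C)$.
\end{theorem}

\begin{proof}
Let $M=M[U,L]$ and $\tau=\stat_L(C)$, and let $d_i$ be the number of arcs covering $i$. The bases of $M\capp{\tau}$ are the sets of unmatched east steps of the paths $C'$ that agree with $C$ at the matched positions and satisfy $h_i(U)\le h_i(C')\le h_i(L)-d_i$ for all $i$. The path $\overline C$ is one of them, as $h_i(\overline C)\le h_i(C)$. So it gives the componentwise largest basis of $M\capp{\tau}$, and its unmatched north steps form the smallest basis of the dual. By Corollary~\ref{cor:inverse}, $\east{\varphi(C)}=\Lambda_{M^*}^{-1}(\tau)$.
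\end{proof}

\begin{example}
Let $L=\e\e\e\n\n\n$ and $U=\n\n\e\n\e\e$. Then
\[
C=\e\,\e\,(\n\,\e)\,\n\,\n,\qquad
\overline C=\n\,\e\,(\n\,\e)\,\n\,\e,\qquad
\varphi(C)=\e\,\n\,(\n\,\e)\,\e\,\n.
\]
If both boundaries are trivial, $\varphi$ replaces the unmatched subword $\e^p\n^q$ by $\e^q\n^p$. This is the involution of Lascoux and Sch\"utzenberger~\cite{LS}.
\end{example}

\section{Other matroids and other term orders}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. Both problems are in PSPACE by Lemma~\ref{lem:game}. The lemma also shows that every sentence obtained by quantifying the coordinates of $v$ in the statement ``$v\in V_M$'', in any order, is an instance of the face problem. The quantifiers give $\tau$ and their order gives the order of the variables.

We reduce from the PSPACE-complete problem of deciding a quantified Boolean formula in conjunctive normal form~\cite{SM}. Throughout, $\phi$ is the quantifier-free part of such a formula, and its clauses are numbered $1,\dots,m$.

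\subsection{Graphic matroids}

We start with the easier case.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Let $H$ be a bipartite graph with sides $X$ and $Y$. Call a set $Z$ of edges \Def{good} if every vertex of $X$ has degree at most one and every vertex of $Y$ has degree at least one in $Z$. Let $G$ arise from $H$ by joining a new vertex $o$ to all vertices, and let $E_X$ and $E_Y$ be the sets of new edges that end in $X$ and in $Y$. Then
\begin{equation}\label{eq:good}
Z\text{ is good}\iff\forall\,T\subseteq E_Y\ \exists\,W\subseteq E_X:\ Z\cup T\cup W\text{ is a spanning tree of }G.
\end{equation}
Indeed, the choices $T=E_Y$ and $T=\emptyset$ force the two degree conditions. Conversely, if $Z$ is good, then each component of $(X\cup Y,Z)$ is a tree with at most one vertex in $Y$ and at least one in $X$. We use $W$ to attach to $o$ the components that $T$ has not attached.

Now let $X$ consist of the literals and the unordered pairs of distinct clauses, and let $Y$ consist of the variables and the clauses of $\phi$. Join each variable to its two literals. Join each clause to its literals and to the pairs that contain it. Quantify the membership of the edges in $Z$ as follows. First come the edges from a variable $\xi$ to the literal $\neg\xi$, with the quantifiers and in the order of the formula. We read the presence of this edge as ``$\xi$ is true''. Next come the edges from $j$ to $\{j,k\}$ for $j<k$, quantified universally. The remaining edges of $H$ are quantified existentially. By~\eqref{eq:good}, it suffices to show that, given a truth assignment, every choice in the second group extends to a good set if and only if $\phi$ holds.

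Suppose that $\phi$ holds. Join each variable to its false literal, and join $k$ to $\{j,k\}$ whenever the edge from $j$ is absent. At most one clause is then uncovered, and we join it to one of its true literals. Suppose that a clause $c$ is false. Choose all edges from $j$ to $\{j,c\}$ with $j<c$, and no edge from $c$ to $\{c,k\}$ with $k>c$. Then $c$ cannot be joined to a pair. In a good set every false literal is joined to its variable, so $c$ cannot be joined to a literal either.
\end{proof}

\subsection{Lattice path matroids}

A lattice path between two boundaries behaves like a single counter that is checked against bounds. We show that each additional pair of quantifier blocks provides one more counter. That alternation can make up for small width is known from the work of Atserias and Oliva~\cite{AO} on formulas of bounded path-width. We do not use their result.

From now on, variables range over finite intervals of integers, and all numbers are written in unary. A predicate \Def{simulates} another one if the latter is obtained from it by quantifying additional variables. This relation is transitive.

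A \Def{$k$-program} acts on integer registers $R_+,R_-,R_0,R_1,\dots,R_k$, all initially zero. It is a finite list of instructions of four kinds:
\begin{itemize}
\item \Def{read} a variable $v$, that is, add $(v,-v)$ to $(R_+,R_-)$;
\item \Def{add} an integer constant to a register other than $R_0$;
\item \Def{load}: $R_\pm\leftarrow\max(R_\pm,R_i)$ for one sign and one $i\in\{0,\dots,k\}$;
\item \Def{store}: $R_i\leftarrow\max(R_i,R_\pm)$ for one sign and one $i\in\{0,\dots,k\}$.
\end{itemize}
Every variable is read exactly once. The program \Def{accepts} if $R_0=0$ at the end, and we identify it with this predicate. Since $R_0$ never decreases, a store into $R_0$ is a test of $R_\pm\le0$. No register ever exceeds in absolute value the sum of the absolute values of all constants and of all endpoints of ranges. We call this sum the \Def{weight} of the program.

\begin{lemma}\label{lem:formula}
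There is an absolute constant $k$ such that every $\phi$ is simulated by a $k$-program that can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Regard literals as numbers in $\{0,1\}$. Then $\phi$ holds if and only if
\begin{equation}\label{eq:minmax}
\forall\,j\in[m]:\quad\min_{(c,\ell)}\ \max(j-c,\ c-j,\ 1-\ell)\ \le\ 0,
\end{equation}
where $(c,\ell)$ runs over all clauses $c$ and literals $\ell$ of $c$. We implement the operations needed to evaluate this expression, using auxiliary existential variables. In every accepting run, each result will be at least its intended value. For suitable values of the auxiliary variables, each result will be exact and all auxiliary tests will be passed. These two properties persist under composition, because the operations are monotone in the contents of the registers.

Maxima of registers are formed by loads and stores, passing through $R_+$ if necessary. To copy one register to another, subtract a large constant from the target and take the maximum. To obtain $v$ and $-v$ for a variable $v$, copy $R_0$ to $R_+$ and $R_-$ and read $v$. To add two values $p$ and $q$, copy them to $R_+$ and $R_-$, read an auxiliary variable $y$, and test $R_-\le0$. This leaves $R_+=p+y\ge p+q$, with equality for $y=q$. Finally, for $|p|,|q|\le m$ we have
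\[
\min(p,q)\ =\ \min_{b\in\{0,1\}}\ \max\big(p-2mb,\ q+2m(b-1)\big).
\]
So a minimum is formed by reading an auxiliary variable $b$, adding $-b$ to $p$ and $b-1$ to $q$ a total of $2m$ times each, and taking the maximum.

The program reads $j$ and keeps $j$ and $-j$. It then reads the variables of $\phi$ one at a time, and for each occurrence of the current variable it updates a running minimum that starts at $1$. At the end it tests that this minimum is at most $0$. A constant number of registers suffices. All intended values are $O(m)$ in absolute value, so the constants and ranges can be chosen $O(m)$ as well. By~\eqref{eq:minmax}, $\phi$ holds if and only if for all $j$ there are auxiliary values for which the program accepts.
\end{proof}

The main step is to hide one register in the sum $R_++R_-$.

\begin{lemma}\label{lem:eliminate}
For $k\ge1$, every $k$-program $\Pi$ is simulated by a $(k-1)$-program $\Pi'$ that can be constructed in polynomial time.
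\end{lemma}

\begin{proof}
The program $\Pi'$ reads the old variables of $\Pi$ and some new ones. Each new variable is declared universal or existential, and all universal ones are quantified before all existential ones. Fix values of the old variables. Along $\Pi'$ we compute \Def{shadow values} $s_+,s_-,s_0,\dots,s_k$, all initially zero, by the following rules and their mirror images with $+$ and $-$ interchanged.
\begin{enumerate}[(S1)]
\item Reading an old variable $v$ adds $(v,-v)$ to $(s_+,s_-)$. Reading a new variable with range $[\alpha,\beta]$ adds $(\beta,-\alpha)$ if it is universal and $(\alpha,-\beta)$ if it is existential.
\item A constant added to $R_i$ with $0<i<k$ is added to $s_i$. A constant added to $R_+$ is added to both $s_+$ and $s_k$.
\item The load $R_+\leftarrow\max(R_+,R_i)$ has the main effect $s_+\leftarrow\max(s_+,s_i)$ and the side effect $s_k\leftarrow\max(s_k,s_-+s_i)$.
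\item The store $R_i\leftarrow\max(R_i,R_+)$ has the main effect $s_i\leftarrow\max(s_i,s_+)$, followed by the side effect $s_-\leftarrow\max(s_-,s_k-s_i)$.
\end{enumerate}

\smallskip\noindent\emph{Construction.}
By reading a new variable with range $[0,K]$ or $[-K,0]$, we can shift either one of $s_+$ and $s_-$ by $\pm K$. Together with (S2), this lets us shift any single shadow value other than $s_0$ by any constant. We keep the reads of $\Pi$ and replace its additions by the corresponding shifts. Now let $K$ be three times the weight of $\Pi$. Each load or store of $\Pi$ is replaced by a shift, an instruction, and the opposite shift, according to the following table and its mirror image. Here $i<k$.
\[
\begin{array}{l|l|l}
\text{instruction of }\Pi&\text{shift}&\text{instruction of }\Pi'\\\hline
R_+\leftarrow\max(R_+,R_i)&s_-\text{ by }-K&R_+\leftarrow\max(R_+,R_i)\\
R_i\leftarrow\max(R_i,R_+)&s_-\text{ by }+K&R_i\leftarrow\max(R_i,R_+)\\
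R_k\leftarrow\max(R_k,R_-)&s_+\text{ by }+K&R_+\leftarrow\max(R_+,R_0)\\
R_-\leftarrow\max(R_-,R_k)&s_+\text{ by }-K&R_0\leftarrow\max(R_0,R_+)
\end{array}
\]
As long as $s_0=0$, the shift makes the side effect void in the first two rows and the main effect void in the last two. So the shadow values reproduce the registers of $\Pi$, up to and including the first instruction that makes $R_0$ positive. In particular, $\Pi$ accepts if and only if $s_0$ stays zero. It remains to show that $s_0$ stays zero if and only if every choice of the universal variables extends to an accepting run of $\Pi'$.

\smallskip\noindent\emph{Suppose that $s_0$ stays zero.}
Fix values of the universal variables. Compute numbers $(a,b,c)$ by the rules for $(s_+,s_-,s_k)$, but treat the universal variables like old ones and take $s_0,\dots,s_{k-1}$ from the shadow computation. Then $a\le s_+$, $b\le s_-$, and $c\le s_k$ at all times. We claim that at all times $a+b\le c$, and that for every point of
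\[
P\ =\ \{(p,q)\in\mathbb Z^2\ :\ p\ge a,\ q\ge b,\ p+q\ge c\}
\]
the existential variables read so far can be chosen such that $R_+\le p$, $R_-\le q$, and $R_i\le s_i$ for all $i<k$.

This holds initially and is preserved by additions and by reading fixed values. In the remaining cases, let $a,b,c,P$ refer to the time before the instruction, and let $(p,q)$ be a point of the new set. After an existential read, the new triple is $(a+\alpha,b-\beta,c)$. The interval $[b-q,p-a]$ is nonempty because $a+b\le c$, and it meets $[\alpha,\beta]$. A common element $z$ satisfies $(p-z,q+z)\in P$, and we give the variable the value $z$. After a load into $R_+$, the new triple is $(\max(a,s_i),b,\max(c,b+s_i))$, so $(p,q)\in P$ and $p\ge s_i$. After a store from $R_+$, let $s\ge a$ be the new value of $s_i$. The new triple is $(a,\max(b,c-s),c)$, and we use the choice that belongs to $(\min(p,s),q)\in P$. In each case the first two entries of the new triple sum to at most the third. This proves the claim. At the end it yields a run with $R_0\le s_0=0$.

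\smallskip\noindent\emph{Suppose that every universal choice extends to an accepting run.}
We claim that at all times $s_0=0$, and that each single one of the inequalities
\[
R_+\ge s_+,\qquad R_-\ge s_-,\qquad R_++R_-\ge s_k,\qquad R_i\ge s_i\quad(i<k)
\]
can be \emph{forced}. By this we mean that there are values of the universal variables read so far such that the inequality holds in every accepting run with these values. Since such runs exist and have $R_0=0$, forcing $R_0\ge s_0$ shows that $s_0=0$.

We use induction along $\Pi'$. At a universal read, choose $\beta$ to force the first inequality and $\alpha$ to force the second. Other reads and additions need no choice. For the main effect of a load or store, use the values that belong to the term attaining the maximum. Side effects with $i\ne0$ are void by construction. For $i=0$, a load into $R_+$ gives $R_+\ge0$ and hence $R_++R_-\ge R_-$. A store from $R_+$ into $R_0$ requires $R_+\le0$ in an accepting run, and hence $R_-\ge R_++R_-$. So the inequalities can still be forced after the side effects.
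\end{proof}

The last step is a simpler version of the same argument. A \Def{corridor} is a predicate in variables $v_1,\dots,v_N$ that consists of the equation $v_1+\dots+v_N=0$ and of some \Def{walls} $v_1+\dots+v_i\ge0$ or $v_1+\dots+v_i\le0$.

\begin{lemma}\label{lem:corridor}
Every $0$-program is simulated by a corridor that can be constructed in polynomial time.
\end{lemma}

\begin{proof}
We build the corridor from left to right. Again the new universal variables are quantified before the new existential ones. Fix the old and the universal variables. As long as the walls so far can be respected, the attainable values of the current partial sum form an interval $[a,-b]$ of integers. A further wall ``$\ge0$'' can be respected if and only if $b\le0$, and then it replaces $a$ by $\max(a,0)$. A wall ``$\le0$'' does the same with $a$ and $b$ interchanged.

Let $s_+$ and $s_-$ be the maxima of $a$ and of $b$ over all universal choices, as long as none of these choices has failed. Appending a variable changes $(s_+,s_-)$ as in (S1), so we can shift each of the two by any constant. A wall ``$\ge0$'' can be respected for all universal choices if and only if $s_-\le0$, and then it replaces $s_+$ by $\max(s_+,0)$. Let $K$ be the weight of the program. If we shift $s_-$ by $-K$ before the wall and back afterwards, only the load $s_+\leftarrow\max(s_+,0)$ remains. If instead we shift $s_+$ by $K$ and back, only the test $s_-\le0$ remains. Walls ``$\le0$'' give the mirror images.

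In this way $(s_+,s_-)$ reproduces $(R_+,R_-)$, and some universal choice fails precisely when the program fails a test. We finish with an existential variable whose range is large enough to make the total sum zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
Apply Lemma~\ref{lem:formula}, then Lemma~\ref{lem:eliminate} a constant number of times, and then Lemma~\ref{lem:corridor}. This gives, in polynomial time, a corridor that simulates $\phi$. Write each variable with range $[\alpha,\beta]$ as $\alpha$ plus a sum of $\beta-\alpha$ consecutive $0/1$-variables with the same quantifier. The corridor now fixes the sum of all $0/1$-variables and bounds some of their partial sums.

If it has no solution, the formula is false and we output a fixed negative instance. Otherwise the sequences of partial sums of the solutions are closed under pointwise minimum and maximum. So the solutions are exactly the lattice paths between two paths $U$ and $L$. Dynamic programming decides which case occurs and finds $U$ and $L$. The given formula is thus equivalent to a quantification of ``$v\in V_{M[U,L]}$'', and Lemma~\ref{lem:game} completes the reduction.
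\end{proof}

The corridors above need walls of both kinds. This leaves the following case undecided.

\begin{openproblem}
Let $M$ be a lattice path matroid with one trivial boundary. Can the faces of $\ScP(M)$ be recognized in polynomial time for lexicographic orders with an arbitrary order of the variables?
\end{openproblem}

\end{document}
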